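\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm\alph{enumi})}}

\newcommand{\V}{\mathfrak V}
\newcommand{\U}{\mathfrak U}
\newcommand{\A}{\mathfrak A}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\orb}{orb}
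\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Groups of given order in varieties of A-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An A-group is a finite group with abelian Sylow subgroups. The leading term of the number of groups of order $n$ in a variety of A-groups has been found for some small varieties involving two primes. We determine this number for every variety of A-groups up to a factor $n^{O(\log 2\mu)}$, where $\mu$ is the largest exponent in the prime factorisation of $n$. The metabelian groups always account for the leading term, and if the variety has finite exponent, then this term is the maximum of an explicit quadratic form on a polytope. We deduce a necessary and sufficient condition for the leading term to be that of a minimal non-abelian subvariety. This answers a question of Blackburn, Neumann and Venkataraman.
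\end{abstract}

\maketitle

\section{Introduction}

\noindent A basic problem in finite group theory is to estimate the number of isomorphism types of groups of order $n$. The most important parameter is $\mu=\mu(n)$, the largest exponent in the prime factorisation of $n$. Higman \cite{Hig} and Sims \cite{Sims} found the leading term for prime powers, and Pyber \cite{Pyb} proved that there are at most $n^{(2/27+o(1))\mu^2}$ groups of order $n$ as $\mu\to\infty$. The standard account of this theory is Blackburn-Neumann-Venkataraman \cite{BNV}. Much sharper estimates for prime powers have recently been obtained by Su-Xia \cite{SX} and Li-Qiao \cite{LQ}.

There are far fewer \emph{A-groups}, that is, finite groups whose Sylow subgroups are abelian. McIver-Neumann \cite{MN} showed that there are $n^{O(\log n)}$ A-groups of order $n$, Pyber's work gives the bound $n^{75\mu+17}$, and Venkataraman \cite{Ven} proved the bound $n^{7\mu+6}$ for the solvable ones. The search for matching upper and lower bounds has led to the study of \emph{varieties of A-groups}: these are the varieties of groups in which every nilpotent group is abelian. For such a variety $\V$ let $f_\V(n)$ be the number of isomorphism types of groups of order $n$ in $\V$. The \emph{leading term} of $f_\V(n)$ is $n^{c(\V)\mu}$, where
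\[ c(\V)=\limsup_{\mu(n)\to\infty}\frac{\log f_\V(n)}{\mu(n)\log n}. \]
Throughout, logarithms are to base $2$, and $\A_m$ is the variety of abelian groups of exponent dividing $m$.

Let $p\neq q$ be primes and let $d$ be the order of $p$ modulo $q$. The product $\A_p\A_q$ is a minimal non-abelian variety, and Venkataraman proved that $c(\A_p\A_q)$ is the smaller root $c_{p,q}$ of
\begin{equation}\label{eqcpq}
 (1/d-c)^2\log q=4c\log p.
\end{equation}
Moreover, $c(\A_p\A_q\vee\A_q\A_p)=\max\{c_{p,q},c_{q,p}\}$; see \cite[Chapter 18]{BNV} and the survey \cite{Sur} for both results. In view of this, \cite[Question 22.23]{BNV}, repeated in \cite{Sur}, asks for which varieties $\V$ of A-groups the leading term equals that of some minimal non-abelian subvariety. As far as we know, the leading term has not been found even for the next case $\A_p\A_q\A_r$. For this variety, Arushi-Venkataraman \cite{AV} gave an upper bound without a matching lower bound.

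In this paper we determine $f_\V(n)$ up to a factor $n^{O(\log 2\mu)}$ for every variety of A-groups, solvable or not, and we use this to answer the question. The estimate depends only on the exponent of $\V$ and on the one-dimensional affine groups that lie in $\V$. Our treatment of non-solvable groups, and a bound that we quote from \cite{PP}, rely on the classification of finite simple groups.

The results are stated in Section~\ref{secMR}. The enumeration is proved in Section~\ref{seccount}, and Section~\ref{seccomp} contains the comparison with the minimal non-abelian subvarieties.

\section{Main results}\label{secMR}

\noindent We first reduce the enumeration to a problem on abelian groups, see Section~\ref{secenum}. For varieties of finite exponent this gives the formula in Section~\ref{seclead}. The answer to \cite[Question 22.23]{BNV} is in Section~\ref{secmin}.

\subsection{Enumeration}\label{secenum}
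A \emph{closed class} is a class of A-groups that is closed under subgroups, homomorphic images and finite direct products. The finite groups in a variety of A-groups form a closed class, which we denote by the same symbol.

For a prime $p$ and an integer $m>1$ coprime to $p$, let $d(p,m)$ be the order of $p$ modulo $m$, and let
\[ \Fr(p,m)=C_m\ltimes \GF(p^{d(p,m)}) \]
be the Frobenius group in which the cyclic group $C_m$ acts as the group of $m$-th roots of unity. The pair $(p,m)$ is \emph{admissible} for $\V$ if $\Fr(p,m)\in\V$. For finite abelian groups $X$ and $C$ let $\omega(X,C)$ be the number of $\Aut(X)$-orbits in $\Hom(X,C)$. We define
\[ M_\V(n)=\max\ \omega(X,\,C_{m_1}\times\dots\times C_{m_s}), \]
where the maximum is taken over all abelian $X\in\V$ and all lists of admissible pairs $(p_1,m_1),\ldots,(p_s,m_s)$, possibly empty or with repetitions, such that $|X|\prod_i p_i^{d(p_i,m_i)}$ divides $n$. Let $f^{\rm met}_\V(n)$ count the metabelian groups of order $n$ in $\V$. The following theorem is proved in Sections~\ref{seclower} and~\ref{secupper}.

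\begin{theorem}\label{thmA}
Let $\V$ be a closed class, let $n>1$ be the order of a group in $\V$, and let $\beta=\log(2\mu(n))$. Then
\[ n^{-\beta}M_\V(n)\;\leq\; f^{\rm met}_\V(n)\;\leq\; f_\V(n)\;\leq\; n^{20\beta}M_\V(n). \]
\end{theorem}

\subsection{Leading terms}\label{seclead}
To evaluate $M_\V(n)$ we need the following notation.

\begin{notation}\label{not}
Let $\V$ be a variety of A-groups of finite exponent $e=\prod_{r\in\pi}r^{e_r}>1$, where $\pi$ is the set of prime divisors of $e$. There are finitely many admissible pairs, because each satisfies $pm\mid e$. We write $\langle\,,\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and we compare vectors componentwise.
\begin{itemize}
\item The \emph{Horn cone} $\HH_k$ consists of all $(x,y,z)\in(\mathbb R^k)^3$ such that $x,y,z$ are the decreasingly ordered spectra of $Y+Z$, $Y$, $Z$ for some positive semidefinite Hermitian $k\times k$ matrices $Y$ and $Z$. It is a rational polyhedral cone, given explicitly by Horn's inequalities, see \cite{Ful}.
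\item The cone $\PP$ consists of all vectors $u$ with one coordinate $s_{p,m}\geq0$ for each admissible pair and one triple $(x_r,y_r,z_r)\in\HH_{e_r}$ for each $r\in\pi$, subject to $y_r\leq t_r$. Here the $j$-th entry of $t_r\in\mathbb R^{e_r}$ is the sum of all $s_{p,m}$ with $r^j\mid m$.
\item For $u\in\PP$ and $p\in\pi$ we set
\begin{gather*}
a_p(u)=\sum\nolimits_j x_{p,j}+\sum\nolimits_m d(p,m)s_{p,m},\qquad \ell(u)=\sum\nolimits_{p\in\pi}a_p(u)\log p,\\
Q(u)=\sum\nolimits_{r\in\pi}\big(\langle t_r,y_r\rangle-\tfrac12\|y_r\|^2-\tfrac12\|x_r-z_r\|^2\big)\log r.
\end{gather*}
\item For a non-negative vector $\alpha=(\alpha_p)_{p\in\pi}$ we set
\[ \Phi_\V(\alpha)=\max\{Q(u): u\in\PP,\ a_p(u)\leq\alpha_p\text{ for all }p\in\pi\}. \]
\end{itemize}
\end{notation}

The next theorem is proved in Section~\ref{secfinexp}.

\begin{theorem}\label{thmB}
With Notation~\ref{not}, the following hold.
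\begin{enumerate}
\item If $n=\prod_{p\in\pi}p^{\alpha_p}>1$ and $\mu=\mu(n)$, then
\[ \log f_\V(n)=\Phi_\V(\alpha)+O(\mu\log2\mu), \]
where the implied constant depends only on $e$.
\item If $e$ is square-free, then $\Phi_\V(\alpha)$ is the maximum of $\sum_{r\in\pi}x_r(t_r-x_r)\log r$ over all real $x_r,s_{p,m}\geq0$ with $x_p+\sum_m d(p,m)s_{p,m}\leq\alpha_p$ for all $p\in\pi$.
\item The constant $c(\V)$ is the maximum of $Q(u)/(\ell(u)\max_p a_p(u))$ over all non-zero $u\in\PP$.
\end{enumerate}
\end{theorem}

For example, if $p,q,r$ are distinct primes, then the admissible pairs for $\V=\A_p\A_q\A_r$ are $(p,q)$, $(p,r)$, $(p,qr)$ and $(q,r)$. Hence $\log f_\V(n)$ is, up to $O(\mu\log2\mu)$, the maximum of
\[ x(s_1+s_3-x)\log q+y(s_2+s_3+s_4-y)\log r \]
over the non-negative reals with $d(p,q)s_1+d(p,r)s_2+d(p,qr)s_3\leq\alpha_p$ and $x+d(q,r)s_4\leq\alpha_q$ and $y\leq\alpha_r$.

\subsection{Minimal non-abelian subvarieties}\label{secmin}
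We say that $\V$ has \emph{property} (M) if $c(\V)=c(\U)$ for some minimal non-abelian subvariety $\U$. If all finite groups in a variety are abelian, then it has at most $n$ groups of order $n$ and its constant is $0$. We therefore assume that $\V$ contains a finite non-abelian group.

Every non-abelian A-group has a section $\Fr(p,q)$ with $q$ prime, and this group generates $\A_p\A_q$. Thus the relevant subvarieties $\U$ are the $\A_p\A_q$ for which $(p,q)$ is an admissible pair of primes. If $\V$ has finite exponent, then let $c_0$ be the largest of the corresponding numbers $c_{p,q}$, and let $\PP^1$ be the polytope of all $u\in\PP$ with $a_p(u)\leq1$ for all $p\in\pi$.

\begin{theorem}\label{thmC}
Let $\V$ be a variety of A-groups that contains a finite non-abelian group.
\begin{enumerate}
\item If $\V$ has finite exponent, then $c(\V)$ is the least $c>0$ such that
\begin{equation}\label{eqcrit}
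 Q(u)\leq c\,\ell(u)\quad\text{for all }u\in\PP^1.
\end{equation}
\item The variety $\V$ has property {\rm (M)} if and only if it has finite exponent and \eqref{eqcrit} holds for $c=c_0$.
\item If the exponent is square-free and $c>0$, then \eqref{eqcrit} is equivalent to
\begin{equation}\label{eqsf}
 \sum_{p\in\pi}(1-x_p)\max_m\Big(\frac{1}{d(p,m)}\sum_{r\mid m}x_r\log r-c\log p\Big)^{+}\leq\sum_{r\in\pi}x_r(x_r+c)\log r
\end{equation}
for all $x\in[0,1]^\pi$. Here $w^+=\max\{w,0\}$, the maximum is over the $m$ with $(p,m)$ admissible, and an empty maximum is $0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eqcrit} only has to be checked at finitely many points, see Section~\ref{seccrit}. The next corollary settles many cases without calculation. Its part c) covers the stricter reading of the question in which the leading terms have to agree for every order. Its part d) shows that the answer depends on the sizes of the primes.

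\begin{corollary}\label{cor}
Let $\V$ be as in Theorem~\ref{thmC}, of finite exponent $e$, and let $(p,q)$ be an admissible pair of primes.
\begin{enumerate}
\item If $c(\V)=c_{p,q}$, then $q^2\nmid e$, every admissible pair $(p,qr)$ with $r$ prime satisfies $d(p,qr)>d(p,q)$, and every admissible pair $(r,q)$ with $r\neq p$ satisfies $r^{d(r,q)}>p^{2d(p,q)}$.
\item If the second entries of the admissible pairs are pairwise distinct primes whose squares do not divide $e$, then $\V$ has property {\rm (M)}.
\item We have $\Phi_\V(\alpha)=\Phi_{\A_p\A_q}(\alpha_p,\alpha_q)$ for all $\alpha$ if and only if $(p,q)$ is the only admissible pair and $q^2\nmid e$.
\item For a prime $r\geq5$, the variety $\A_r\A_3\A_2$ has property {\rm (M)} if and only if $r\geq53$ and $r\notin\{61,67,73,79\}$.
\end{enumerate}
\end{corollary}

Table~\ref{tab} lists some values, which are derived in Example~\ref{extab}; we write $\var(G)$ for the variety generated by $G$.

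\begin{table}[ht]
\footnotesize
\renewcommand\arraystretch{1.15}
\begin{tabular}{lllcc}
\toprule
$\V$ & Admissible pairs & $c(\V)$ is the smaller root of & $c_0$ & $c(\V)$\\
\midrule
$\A_3\A_2$ & $(3,2)$ & $(1-c)^2=4c\lambda$ & $0.122$ & $0.122$\\
$\var(C_4\ltimes C_3)$ & $(3,2)$ & $c^2+\frac13=c\log6$ & $0.122$ & $0.136$\\
$\A_7\A_6$ & $(7,2),(7,3),(7,6)$ & $(1-c)^2\log6=4c\log7$ & $0.111$ & $0.162$\\
$\A_7\A_3\A_2$ & $(7,2),(7,3),(7,6),(3,2)$ & $\lambda^2+\lambda(1-c)(2-c)=(4\lambda-1)c\log21$ & $0.122$ & $0.204$\\
$\var({\rm Alt}_5)$ & $(3,2),(5,2),(2,3)$ & $(2-c)^2=4c\log15$ & $0.122$ & $0.206$\\
\bottomrule
\end{tabular}
\medskip
\caption{Some leading terms; here $\lambda=\log3$ and $C_4\ltimes C_3$ is non-abelian.}\label{tab}
\end{table}

\section{Counting results}\label{seccount}

\noindent This section contains the proofs of Theorems~\ref{thmA} and~\ref{thmB}. We build every A-group from split extensions with coprime actions, and we compare the number of such actions with a number of orbits in a cohomology group. These orbits are eventually counted by $\omega(X,C)$, so we begin with abelian groups. We write $\orb(\Gamma,\Omega)$ for the number of orbits of a group $\Gamma$ in a set $\Omega$, and $F(G)$ for the Fitting subgroup of $G$.

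\subsection{Counting subgroups of abelian groups}\label{secab}
We fix a prime $p$ and an integer $k\geq1$; implied constants in this subsection depend only on $p$ and $k$. All groups here are finite abelian of exponent dividing $p^k$. The \emph{profile} of such a group $A$ is $(x_1,\ldots,x_k)$, where $x_j=\dim p^{j-1}A/p^jA$. If $A$ and $B$ have profiles $x$ and $y$, then $|\Hom(A,B)|=p^{\langle x,y\rangle}$, and $B$ is a quotient of $A$ if and only if $y\leq x$.

A group of profile $x$ has a subgroup of profile $y$ with quotient of profile $z$ if and only if the Littlewood-Richardson coefficient $c^x_{y,z}$ is non-zero. This is a theorem of Green and Klein \cite{Kle}, combined with the invariance of these coefficients under conjugation of partitions. By Klyachko \cite{Kly} and Knutson-Tao \cite{KT}, this happens if and only if $(x,y,z)$ is an integral point of $\HH_k$; see \cite{Ful} for both results.

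Hall showed that the number of such subgroups is a polynomial in $p$ of degree $\frac12(\|x\|^2-\|y\|^2-\|z\|^2)$. We need its size for fixed $p$. For this we combine the subgroup chains used in \cite[Chapter II]{Mac} with the following well-known fact.

\begin{lemma}\label{lempoly}
A polynomial of degree at most $D$ that does not vanish identically on $\GF(p)^v$ is non-zero on a proportion at least $p^{-D}$ of the points.
\end{lemma}
\begin{proof}
We may assume that each variable has degree less than $p$. A monomial of largest total degree involves at most $D$ variables. It survives every specialisation of the other variables, so every such specialisation is a non-zero function.
\end{proof}

\begin{lemma}\label{lemhall}
Let $A$ have profile $x$ and order at most $p^N$, where $N\geq1$, and let $(x,y,z)\in\HH_k$ be integral. The number of $Y\leq A$ such that $Y$ and $A/Y$ have profiles $y$ and $z$ is $p^{(\|x\|^2-\|y\|^2-\|z\|^2)/2+O(N)}$.
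\end{lemma}
\begin{proof}
We first consider elementary subgroups. Let $B$ have profile $b$, and let $B_j=\{v\in p^{j-1}B: pv=0\}$, which has dimension $b_j$. If $W\leq B_1$ and $w_j=\dim(W\cap B_j)/(W\cap B_{j+1})$, then $B/W$ has profile $b-w$. A basis of $B_1$ that is compatible with $W$ and with all $B_j$ consists of multiples of the elements of a basis of $B$. Thus the pair $(B,W)$ is determined up to isomorphism by the profiles of $B$ and $B/W$.

For $Y$ as in the statement let $z^{(i)}$ be the profile of $A/p^iY$, so $z^{(0)}=z$ and $z^{(i)}=x$ for $i\geq k$. This sequence determines $y$, and there are $p^{O(N)}$ such sequences. It therefore suffices to fix one that occurs, say for $Y_0$, and to prove the estimate for the subgroups with this sequence. Call $U\leq A$ \emph{$i$-good} if $A/p^jU$ has profile $z^{(i+j)}$ for all $j\geq0$. Only the trivial subgroup is $k$-good, and if $U'$ is $(i-1)$-good, then $pU'$ is $i$-good.

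Let $U$ be $i$-good with $1\leq i\leq k$. Put $B=A/U$ and $b=z^{(i)}$ and $w=z^{(i)}-z^{(i-1)}$, so that $\sum_jw_j=y_i$. The $(i-1)$-good subgroups $U'$ with $pU'=U$ correspond to those $W=U'/U\leq B_1$ for which $B/W$ has profile $b-w$ and multiplication by $p$ maps $W$ onto $U/pU$. At least one such $W$ exists, since by the first paragraph the pair $(A/pU,U/pU)$ is isomorphic to $(A/p^{i+1}Y_0,p^iY_0/p^{i+1}Y_0)$.

Call a tuple in $\prod_jB_j^{w_j}$ \emph{valid} if, for each $j$, its $w_j$ entries from $B_j$ are independent modulo $B_{j+1}$, and if the images of all its entries span $U/pU$. The spans of the valid tuples are exactly the subspaces $W$ above, and each of them is spanned by
\[ \prod\nolimits_j|\GL_{w_j}(p)|\,p^{w_j(w_{j+1}+\dots+w_k)}=p^{(y_i^2+\|w\|^2)/2+O(1)} \]
valid tuples. The validity of one given tuple is witnessed by a product of minors. This is a polynomial of degree at most $2N$ which is non-zero only on valid tuples. By Lemma~\ref{lempoly} there are $p^{\langle w,b\rangle+O(N)}$ valid tuples. Hence the number of choices for $U'$ is $p$ to the power
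\[ \langle w,b\rangle-\tfrac12\|w\|^2-\tfrac12y_i^2+O(N)=\tfrac12\big(\|z^{(i)}\|^2-\|z^{(i-1)}\|^2-y_i^2\big)+O(N). \]
Summing over $i=1,\ldots,k$ gives the number of $0$-good subgroups.
\end{proof}

\begin{proposition}\label{propomega}
If $X$ and $C$ have profiles $x$ and $t$, and $|X|\leq p^N$ with $N\geq1$, then
\[ \log_p\omega(X,C)=\max\big(\langle t,y\rangle-\tfrac12\|y\|^2-\tfrac12\|x-z\|^2\big)+O(N), \]
where the maximum is over all integral $y,z$ with $(x,y,z)\in\HH_k$ and $y\leq t$.
\end{proposition}
\begin{proof}
By duality, $\omega(X,C)$ is the number of $\Aut(X)$-orbits in $\Hom(C,X)$, so it equals the sum of $|{\rm Stab}(\varphi)|/|\Aut(X)|$ over all $\varphi\in\Hom(C,X)$. Let $Y\leq X$ have profile $y$ and let $X/Y$ have profile $z$. Then $Y$ is the image of some $\varphi$ if and only if $y\leq t$. The stabiliser of such a $\varphi$ consists of the invertible maps $1+\eta$ with $\eta\in\Hom(X/Y,X)$.

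Surjectivity and invertibility are detected modulo $p$ by determinants of size at most $N$. By Lemma~\ref{lempoly}, there are $p^{\langle t,y\rangle+O(N)}$ maps $\varphi$ with image $Y$, their stabilisers have order $p^{\langle x,z\rangle+O(N)}$, and $|\Aut(X)|=p^{\|x\|^2+O(N)}$. With Lemma~\ref{lemhall}, the contribution of $(y,z)$ is $p$ to the power
\[ \tfrac12(\|x\|^2-\|y\|^2-\|z\|^2)+\langle t,y\rangle+\langle x,z\rangle-\|x\|^2+O(N). \]
This is the stated expression, and there are $p^{O(N)}$ pairs $(y,z)$.
\end{proof}

\subsection{Counting split extensions}
A finite $G$-module $U$ is \emph{coprime} if, for each prime $p$, the group induced by $G$ on the Sylow $p$-subgroup $U_p$ has order prime to $p$. Every abelian normal subgroup of a quotient of an A-group $G$ is a coprime $G$-module.

The $p$-adic group ring of a $p'$-group is a product of matrix rings over unramified extensions of the $p$-adic integers. This has the following standard consequences, cf.\ \cite{Har}. For each simple coprime module $S$ and each $l\geq1$ there is a unique uniserial coprime module $S(l)$ with $l$ composition factors, all isomorphic to $S$. It is homocyclic of exponent $p^l$, where $p$ is the characteristic of $S$, and every coprime module $U$ is a direct sum of such modules. The summands belonging to $S$ form the \emph{$S$-component} of $U$. An element that centralises all composition factors of $U$ centralises $U$. Since the head and the socle of $U$ are isomorphic, $U$ and its character group need the same number of module generators.

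For $G$-modules $X$ and $C$ we write $\omega_G(X,C)=\orb(\Aut_G(X),\Hom_G(X,C))$.

\begin{lemma}\label{lemunit}
Let $X$ and $C$ be finite $G$-modules.
\begin{enumerate}
\item If $\varphi,\psi\in\Hom_G(X,C)$ satisfy $\psi=\varphi a$ and $\varphi=\psi b$ with $a,b\in\End_G(X)$, then $\varphi$ and $\psi$ lie in the same $\Aut_G(X)$-orbit.
\item If $X$ and $C$ are coprime, then $\omega_G(X,C)\leq\omega(X,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The finite ring $R=\End_G(X)$ satisfies $aR+(1-ab)R=R$. By Bass' theorem on semilocal rings \cite[(20.9)]{Lam}, some $v\in a+(1-ab)R$ is a unit. Since $\varphi(1-ab)=0$, we have $\varphi v=\psi$.

b) We may assume that $X$ and $C$ are $p$-groups and that $G$ is a $p'$-group. Suppose $\varphi,\psi\in\Hom_G(X,C)$ satisfy $\psi=\varphi\gamma$ with $\gamma\in\Aut(X)$. Averaging $\gamma$ and $\gamma^{-1}$ over $G$ gives maps $a$ and $b$ as in a). Thus distinct $\Aut_G(X)$-orbits lie in distinct $\Aut(X)$-orbits.
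\end{proof}

\begin{lemma}\label{lemext}
Let $R$ be an A-group and let $F$ be a coprime $R$-module generated by $t$ elements. At most $|R|^t$ classes in $H^2(R,F)$ define extensions that are A-groups.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $R$. It centralises $P$ and $F_p$, so the $p'$-group $\Delta=N_R(P)/P$ acts on both. Restriction embeds $H^2(R,F_p)$ into $H^2(P,F_p)^\Delta$, and the $p$-parts of the classes in question are mapped into $\Ext(P,F_p)^\Delta$.

The group $\Ext(P,F_p)\cong\Hom(P,\mathbb Q/\mathbb Z)\otimes F_p$ is naturally dual to $\Hom(F_p,P)$. As $\Delta$ acts coprimely, $|\Ext(P,F_p)^\Delta|=|\Hom_\Delta(F_p,P)|$. The Frattini argument gives $R=C_R(F_p)N_R(P)$, so $F_p$ is generated by $t$ elements as a $\Delta$-module. Hence $|\Hom_\Delta(F_p,P)|\leq|P|^t$, and we take the product over all $p$.
\end{proof}

Taunt \cite{Tau55} classified coprime split extensions by orbits of automorphism groups on actions. In the same spirit we now count orbits on the kernels of the actions. Let $\Aut_0(G)$ be the group of automorphisms of $G$ that induce the identity on $G/F(G)$. If $U$ is a coprime module whose composition factors are isomorphic to chief factors of $G$, then $F(G)$ centralises $U$. So $\Aut_0(G)$ acts on $Z^1(G,U)$ and $H^1(G,U)$ by composition. The set $\Omega$ in the next result will record the extensions that are still to be made.

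\begin{proposition}\label{propkey}
Let $G$ be an A-group whose order divides $n>1$, let $\beta=\log(2\mu(n))$, and let $\Gamma=\Aut_0(G)$. Let $F$ be a coprime $G$-module generated by at most $\beta$ elements, whose composition factors are isomorphic to chief factors of $G$. Let $\LL$ be a set of normal subgroups $L$ of index at most $v$, no two in the same $\Gamma$-orbit, with $F(G/L)\cong F$ as $G$-modules. Put $\Gamma_L=\{\gamma\in\Gamma: g^{-1}\gamma(g)\in L\text{ for all }g\in G\}$. Then every finite $\Gamma$-set $\Omega$ satisfies
\[ \sum\nolimits_{L\in\LL}\orb(\Gamma_L,\Omega)\leq v^{2+2\beta}\orb\big(\Gamma,H^1(G,F)\times\Omega\big). \]
\end{proposition}
\begin{proof}
For $L\in\LL$ define $K$ by $K/L=F(G/L)$. Then $F(G)\leq K$, and $K$ is the intersection of the centralisers of the chief factors of $G/L$. Fix a chief series of $G$. By the Jordan-H\"older Theorem, $K$ is determined by a set of factors of this series whose orders have product $l=|G/L|\leq v$. Assign to each factor the least prime dividing its order. A prime $p$ is assigned to at most $\mu=\mu(n)$ factors, and the number of these in our set is at most the exponent of $p$ in $l$. So there are at most $v(\mu+1)^{\log v}\leq v^{1+\beta}$ possibilities for $K$.

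Fix $K$. Each corresponding $G/L$ is an A-group and an extension with kernel $F$ and quotient $G/K$. By Lemma~\ref{lemext} it is equivalent to one of at most $v^\beta$ fixed extensions $E$. Let $\Lambda_E$ be the set of homomorphisms $G\to E$ that lift the natural map $G\to G/K$. Since $F(G)\leq K$, the group $\Gamma$ acts on $\Lambda_E$ by composition. Every $L\in\LL$ is the kernel of an element of some $\Lambda_E$. This element has stabiliser $\Gamma_L$, and different members of $\LL$ give different orbits. Therefore
\[ \sum\nolimits_{L\in\LL}\orb(\Gamma_L,\Omega)\leq\sum\nolimits_{K,E}\orb(\Gamma,\Lambda_E\times\Omega). \]

Suppose $\gamma\in\Gamma$ fixes some $\theta\in\Lambda_E$. The elements of $\Lambda_E$ are the maps $g\mapsto\delta(g)\theta(g)$ with $\delta\in Z^1(G,F)$, and $\gamma$ fixes such a map if and only if it fixes $\delta$. There are at most $|F|\leq v$ coboundaries. So every $\gamma\in\Gamma$ has at most $v$ times as many fixed points in $\Lambda_E$ as in $H^1(G,F)$. The Cauchy-Frobenius Lemma now gives $\orb(\Gamma,\Lambda_E\times\Omega)\leq v\orb(\Gamma,H^1(G,F)\times\Omega)$, and the claim follows.
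\end{proof}

\subsection{Layers of A-groups}
The structure of A-groups was described by Taunt \cite{Tau49} in the solvable case and by Broshi \cite{Bro} in general. We derive the decomposition in the form that we need. We use that $G'\cap Z(G)=1$ in every A-group $G$, together with standard facts on coprime action and the generalised Fitting subgroup, see \cite[Chapters 3, 5, 9]{Isa}.

By Walter \cite{Wal} and Broshi \cite{Bro}, a non-abelian simple A-group $T$ is $J_1$, or $\PSL_2(q)$ with $q$ even or $q\equiv\pm3\bmod8$. We have $\Out(J_1)=1$. If $q$ is the $f$-th power of a prime, then $\Out(\PSL_2(q))=C_{\gcd(2,q-1)}\times C_f$. So the elements of odd order in $\Out(T)$ always form a cyclic group.

\begin{lemma}\label{lemsimple}
If $T$ is non-abelian simple and $T\leq R\leq\Aut(T)$ with $R$ an A-group, then $|R/T|$ is coprime to $|T|$.
\end{lemma}
\begin{proof}
Otherwise we may assume that $|R/T|=p$ is a prime dividing $|T|$, and that $T=\PSL_2(q)$. If $p=2$ and $q$ is odd, then $q$ is not a square. So $R=\PGL_2(q)$, which has non-abelian Sylow $2$-subgroups.

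In the other cases $R=T\langle\sigma\rangle$ for a field automorphism $\sigma$ of order $p$, and $C_T(\sigma)=\PSL_2(q_0)$ with $q=q_0^p$. As $R$ is an A-group, $C_T(\sigma)$ contains a Sylow $p$-subgroup of $T$. This is false if $p\mid q$. If $p\nmid q$, then $p$ divides $q^2-1$, hence also $q_0^2-1$ and $(q^2-1)/(q_0^2-1)$, so it is false again.
\end{proof}

\begin{definition}
Let $G$ act on a group $N\neq1$ such that $|G/C_G(N)|$ is coprime to $|N|$. We call $N$ a \emph{layer} for $G$ in the following two cases.
\begin{itemize}
\item $N$ is abelian, all its composition factors are isomorphic to one simple $G$-module $S$, and $S$ is not isomorphic to a chief factor of $G$. In this case we put $\nu(N)=|S|$.
\item $N=T^k$ with $T$ non-abelian simple, and $G$ permutes the $k$ factors transitively. In this case we put $\nu(N)=|N|$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemlayer}
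Every A-group $G\neq1$ has the form $G_0\ltimes N$, where $N$ is a layer for $G_0$.
\end{lemma}
\begin{proof}
First suppose that $G$ has a non-abelian minimal normal subgroup $N=T^k$. Let $P$ be a Sylow subgroup of $G$ for a prime dividing $|T|$. It centralises $P\cap N$, so it normalises each simple factor. By Lemma~\ref{lemsimple} it induces inner automorphisms on each of them. Thus the image of $N$ in $G/C_G(N)$ is a normal Hall subgroup, and we take $G_0$ to be the preimage of a complement.

Now suppose that all minimal normal subgroups are abelian. Quasisimple A-groups are simple, so $G$ has no components, and the abelian group $F=F(G)$ equals $C_G(F)$. Hence $F$ is the intersection of the groups $C_G(S)$, where $S$ runs over the composition factors of the module $F$. Choose such an $S$ with $|C_G(S)|$ minimal. If $S$ were isomorphic to a chief factor of $G/F$, then it would be isomorphic to a chief factor of $G/C_G(S')$ for some composition factor $S'$ of $F$. An abelian chief factor centralises itself, so we would get $C_G(S)>C_G(S')$, a contradiction. Thus, if $N$ is the $S$-component of $F$, then $S$ is not a chief factor of $G/N$.

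Let $p$ be the prime dividing $|N|$ and let $R=O^{p'}(G)$. Then $N\leq Z(R)$, so $N\cap R'=1$, and $N$ maps onto the $S$-component of the coprime module $R/R'$. Therefore $R=N\times R_0$ with $R_0\trianglelefteq G$. The normal Sylow subgroup $R/R_0$ of $G/R_0$ has a complement $G_0/R_0$, and $G_0$ is as required.
\end{proof}

\begin{lemma}\label{lemprop}
Let $N$ be a layer for $G$ such that $G\ltimes N$ lies in the closed class $\V$ and has order dividing $n$. Put $H=G/C_G(N)$ and $F=F(H)$ and $\beta=\log(2\mu(n))$.
\begin{enumerate}
\item We have $|H|\leq|N|^2$.
\item The $H$-module $F$ is generated by at most $\beta$ elements.
\item There are admissible pairs $(p_i,m_i)$ such that the group $F$ embeds into $\prod_iC_{m_i}$ and $\prod_ip_i^{d(p_i,m_i)}$ divides $\nu(N)$.
\item Up to conjugacy in $\Aut(N)$, at most $|H|^\beta$ actions of $G$ on the group $N$ have kernel $C_G(N)$ and make $N$ a layer.
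\end{enumerate}
\end{lemma}
\begin{proof}
If $N=T^k$ is non-abelian, then $1+\log k\leq\beta$, and $H$ has odd order and so is solvable.

a) P\'alfy-Pyber \cite{PP} proved this for every group of automorphisms of $N$ of order coprime to $|N|$.

b) It suffices to prove this for the character group $\widehat F$. If $N$ is abelian, then $H$ acts faithfully and irreducibly on $S$. By Clifford's Theorem, the linear characters of $F$ that occur in $S$ over a splitting field are powers of the $H$-conjugates of one character. Since $S$ is faithful, they generate $\widehat F$.

Now let $N=T^k$, and let $F_1$ be the group induced by $F$ on the product of the factors in one $F$-orbit. As $F_1$ is abelian and transitive on these factors, the stabiliser of a factor acts faithfully on that factor. By coprimality it embeds into $\Out(T)$, so it is cyclic. Its index is at most $k$, so $F_1$ and $\widehat{F_1}$ are generated by at most $1+\log k$ elements. The $H$-conjugates of $\widehat{F_1}$ generate $\widehat F$, because $H$ is transitive on the $F$-orbits.

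c) If $N$ is abelian, then let $W=S$. Otherwise choose an $F$-invariant Sylow $p$-subgroup of $N$ for each prime $p$, and let $W$ be the direct sum of their Frattini quotients. In both cases $W$ is a faithful semisimple $F$-module and $|W|$ divides $\nu(N)$. Write $W$ as a direct sum of simple modules. On each non-trivial summand $W_i$, of characteristic $p_i$ say, $F$ induces a cyclic group $C_{m_i}$, and $C_{m_i}\ltimes W_i\cong\Fr(p_i,m_i)$. This group is a section of $G\ltimes N$, so $(p_i,m_i)$ is admissible.

d) An abelian layer is determined by its isomorphism type as a group and by $S$, and $H$ has at most $|H|$ simple modules in a given characteristic.

An action on $T^k$ that is transitive on the factors is determined up to conjugacy by the stabiliser $I\leq H$ of a factor and the conjugacy class of the homomorphism $I\to\Aut(T)$. By the Schur-Zassenhaus Theorem, this class is determined by the induced map $I\to\Out(T)$. Its image lies in a fixed cyclic group, so there are at most $|H|$ choices for it. Wall \cite{Wall} proved that the number of maximal subgroups of a solvable group is less than its order. Since $I$ is reached from $H$ by passing to a maximal subgroup at most $\log k$ times, there are at most $|H|^{\log k}$ choices for $I$.
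\end{proof}

\subsection{The lower bound}\label{seclower}
The groups in $\A_p\A_q$ are counted in \cite[Chapter 18]{BNV} as orbits on the modules for an elementary abelian group. We use the same kind of groups, with an arbitrary abelian group acting.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thmA}]
Let $X$ and $(p_1,m_1),\ldots,(p_s,m_s)$ attain $M_\V(n)$. Put $d_i=d(p_i,m_i)$ and $C=\prod_iC_{m_i}$, where $C_{m_i}$ consists of roots of unity in a fixed algebraic closure of $\GF(p_i)$. For $\varphi=(\varphi_1,\ldots,\varphi_s)\in\Hom(X,C)$ define
\[ G_\varphi=\Big(X\ltimes\bigoplus\nolimits_i\GF(p_i^{d_i})\Big)\times Z, \]
where $X$ acts on the $i$-th summand via $\varphi_i$, and $Z$ is a direct product of groups of prime order such that $|G_\varphi|=n$. Note that $Z\in\V$, because $n$ is the order of a group in $\V$. The group $G_\varphi$ is metabelian and embeds into $X\times\prod_i\Fr(p_i,m_i)\times Z$, so it lies in $\V$.

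We regard the $\varphi_i$ as characters of $G_\varphi$ via the projection onto $X$. Consider the non-trivial linear characters that occur, over the algebraic closure of $\GF(p)$, in the chief factors of $G_\varphi$ of $p$-power order. They are exactly the non-trivial ones among the $\varphi_i^{p^j}$ with $p_i=p$ and $0\leq j<d_i$, and there are at most $\mu=\mu(n)$ of these.

Fix $\varphi$, let $\theta\colon G_\psi\to G_\varphi$ be an isomorphism, and put $\chi=\psi\theta^{-1}$. Each component of $\chi$ is trivial or one of the characters just described. So $\chi$ factors through $X$ and belongs to a set of at most $(\mu+1)^s$ maps that depends only on $\varphi$. Restricting $\psi=\chi\theta$ and $\chi=\psi\theta^{-1}$ to $X$ shows that $\psi\in\chi\End(X)$ and $\chi\in\psi\End(X)$. By Lemma~\ref{lemunit}a), the maps $\psi$ and $\chi$ lie in the same $\Aut(X)$-orbit. Thus each isomorphism type arises from at most $(\mu+1)^s\leq(2\mu)^{\log n}=n^\beta$ of the $\omega(X,C)$ orbits.
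\end{proof}

\subsection{The upper bound}\label{secupper}
Following Pyber \cite{Pyb}, the upper bound in \cite{AV} is obtained by counting subgroups of a few large groups. We instead add one layer at a time. The choice of each new action is charged, via Proposition~\ref{propkey}, to the earlier layers that occur in the Fitting subgroup of the acting group.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmA}]
A \emph{tower} is a sequence of groups $G_0=1$ and $G_i=G_{i-1}\ltimes N_i$ for $1\leq i\leq h$, where $N_i$ is a layer for $G_{i-1}$ and $G_h\in\V$ has order $n$. By Lemma~\ref{lemlayer}, every group to be counted is isomorphic to the last term of a tower. We regard $G_i$-modules as modules for all later terms via the projections.

If $N_i$ is abelian, then let $S_i$ be its composition factor. The modules $S_j$ with $j\leq i$ are pairwise non-isomorphic, and they represent the abelian chief factors of $G_i$. Hence the coprime module
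\[ F_i=F\big(G_{i-1}/C_{G_{i-1}}(N_i)\big) \]
is a direct sum of modules $S_j(l)$ with $j<i$. The \emph{shape} of the tower consists of the isomorphism types of the groups $N_1,\ldots,N_h$ and, for each $i$, the multiset of pairs $(j,l)$ that describes $F_i$.

\medskip
\noindent\emph{{\bf Step 1:} There are at most $n^{9\beta}$ shapes.} By induction on $n$, there are at most $n^2$ ordered factorisations $n=|N_1|\cdots|N_h|$. Given $|N_i|$, there are at most $|N_i|$ isomorphism types for $N_i$, and by Lemma~\ref{lemprop}a) at most $|N_i|^2$ values of $|F_i|$. For each prime $p$, list the composition factors of $(F_i)_p$ summand by summand. For each factor we record its index $j$, for which there are at most $\mu=\mu(n)$ choices, and whether it starts a new summand. Padding the lists with blanks, we get at most $(2\mu+1)^{\log|F_i|}\leq|N_i|^{4\beta}$ descriptions of $F_i$. In total there are at most $n^{5+4\beta}\leq n^{9\beta}$ shapes.

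\medskip
\noindent\emph{{\bf Step 2:} A weighted count for one shape.} Fix a shape. An \emph{$i$-segment} is the initial part $G_0,\ldots,G_i$ of a tower of this shape. Two $i$-segments are \emph{equivalent} if there is an isomorphism between their last terms under which the modules $S_j$ correspond for all $j\leq i$. Such an isomorphism transports every continuation of one segment to an equivalent continuation of the other.

For an $i$-segment let $U_i$ be the sum of the $S_j$-components of $F_{i+1}\oplus\dots\oplus F_h$ for $j\leq i$. This is a coprime $G_i$-module, and it is determined by the segment and the shape. Put $w_i=\omega_{G_i}(N_i,U_i)$ if $N_i$ is abelian, and $w_i=1$ otherwise. We construct sets $\TT_i$ of $i$-segments that meet every equivalence class and satisfy
\begin{equation}\label{eqweight}
 \sum_{\TT_i}\frac{\orb\big(\Aut_0(G_i),H^1(G_i,U_i)\big)}{w_1\cdots w_i}\leq\big(|N_1|\cdots|N_i|\big)^{10\beta}.
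\end{equation}
This is trivial for $i=0$. Let $i\geq1$, take a segment in $\TT_{i-1}$, and write $G=G_{i-1}$ and $\Gamma=\Aut_0(G)$. The segment determines the module $F_i$, and $U_{i-1}=F_i\oplus D$ for a module $D$.

Consider a continuation $G_i=G\ltimes N$ with $N=N_i$, and put $L=C_G(N)$. Then $U_i=D\oplus D'$, where $D'$ is the $S_i$-component of $U_i$, or $D'=0$ if $N$ is non-abelian. By coprimality, restriction embeds $H^1(G,D')$ into $\Hom_G(C_G(D'),D')$. This group is trivial because $S_i$ is not a chief factor of $G$. As $N$ centralises $U_i$, restricting cocycles to $G$ and $N$ gives
\[ H^1(G_i,U_i)\cong H^1(G,D)\times\Hom_G(N,U_i). \]
Each $\gamma\in\Gamma_L$ extends to an automorphism of $G_i$ that is the identity on $N$. It lies in $\Aut_0(G_i)$, since $F(G)\cap L$ is a nilpotent normal subgroup of $G_i$, and it acts only on the first factor above. If $N$ is abelian, then each element of $\Aut_G(N)$ extends to an element of $\Aut_0(G_i)$ that is the identity on $G$ and acts only on the second factor. If $N$ is non-abelian, then the second factor is trivial. Hence
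\begin{equation}\label{eqstep}
 \orb\big(\Aut_0(G_i),H^1(G_i,U_i)\big)\leq w_i\orb\big(\Gamma_L,H^1(G,D)\big).
\end{equation}

Composing the action of $G$ on $N$ with an element of $\Gamma$, or conjugating it in $\Aut(N)$, gives an equivalent segment. Let $\LL$ be a set of representatives for the $\Gamma$-orbits of the kernels $L$ that occur. For each $L\in\LL$ we put into $\TT_i$ one continuation for each $\Aut(N)$-class of actions that occurs with kernel $L$. By Lemma~\ref{lemprop}, there are at most $|N|^{2\beta}$ such classes, and Proposition~\ref{propkey} applies with $F=F_i$ and $v=|N|^2$ and $\Omega=H^1(G,D)$. With \eqref{eqstep}, summing over the chosen continuations gives
\[ \sum\frac{\orb\big(\Aut_0(G_i),H^1(G_i,U_i)\big)}{w_i}\leq|N|^{4+6\beta}\orb\big(\Gamma,H^1(G,F_i)\times H^1(G,D)\big). \]
The right-hand side is at most $|N|^{10\beta}\orb(\Gamma,H^1(G,U_{i-1}))$, so \eqref{eqweight} follows by induction. Taking $i=h$, we see that the towers of our shape give at most $n^{10\beta}\max(w_1\cdots w_h)$ isomorphism types, where the maximum is over these towers.

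\medskip
\noindent\emph{{\bf Step 3:} Every tower satisfies $w_1\cdots w_h\leq nM_\V(n)$.} Let $G=G_h$, let $X$ be the direct sum of the abelian layers $N_i$, and let $C=F_1\oplus\dots\oplus F_h$. The $S_i$ are pairwise non-isomorphic, and $C$ and $U_i$ have the same $S_i$-component. Hence $w_1\cdots w_h=\omega_G(X,C)$.

Write $X=X_0\oplus X_1$, where $X_1$ consists of one indecomposable summand from each abelian layer. These summands are cyclic modules in different components, so $|\Hom_G(X_1,C)|\leq|C|$. By Lemma~\ref{lemprop}c), there are admissible pairs $(p_j,m_j)$ such that $C$ embeds into $\prod_jC_{m_j}$ and $\prod_jp_j^{d(p_j,m_j)}$ divides $\prod_i\nu(N_i)$. In particular, $|C|\leq n$. With Lemma~\ref{lemunit}b) we obtain
\[ \omega_G(X,C)\leq|C|\,\omega_G(X_0,C)\leq n\,\omega(X_0,C)\leq n\,\omega\Big(X_0,\prod\nolimits_jC_{m_j}\Big). \]
The abelian group $X_0$ lies in $\V$. The summand removed from $N_i$ has order divisible by $\nu(N_i)$, so $|X_0|\prod_i\nu(N_i)$ divides $n$. Thus the last expression is at most $nM_\V(n)$.

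\medskip
\noindent Together, the three steps give $f_\V(n)\leq n^{19\beta+1}M_\V(n)\leq n^{20\beta}M_\V(n)$.
\end{proof}

\subsection{Varieties of finite exponent}\label{secfinexp}
It remains to combine Theorem~\ref{thmA} with the results of Section~\ref{secab}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
a) We have $\log n=O(\mu)$, so $\log f_\V(n)=\log M_\V(n)+O(\mu\log2\mu)$ by Theorem~\ref{thmA}. An abelian group $X$ lies in $\V$ if and only if its exponent divides $e$. Consider a list in which each admissible pair $(p,m)$ occurs $s_{p,m}$ times, and let $C$ be the corresponding product of cyclic groups. The Sylow $r$-subgroup of $C$ has profile $t_r$; let that of $X$ have profile $x_r$. The divisibility condition in the definition of $M_\V(n)$ says that $a_p(u)\leq\alpha_p$ for all $p$. Since $\omega(X,C)$ is the product of the corresponding numbers for the Sylow subgroups, Proposition~\ref{propomega} gives
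\[ \log M_\V(n)=\max\{Q(u): u\in\PP\text{ integral},\ a_p(u)\leq\alpha_p\text{ for all }p\}+O(\mu). \]
The rational polyhedral cone $\PP$ is generated by finitely many non-negative integral vectors. Write a feasible real point as a non-negative combination of them and round the coefficients down. This gives a feasible integral point at bounded distance. All coordinates of feasible points are at most $\mu$, so $Q$ changes by $O(\mu)$. Only finitely many cones $\PP$ occur for a given $e$, so all constants depend only on $e$.

b) The cone $\HH_1$ is given by $x=y+z$ with $y,z\geq0$, so $Q(u)=\sum_ry_r(t_r-y_r)\log r$. Replacing $(x_r,y_r,z_r)$ by $(y_r,y_r,0)$ preserves $Q$ and does not increase any $a_p$. The condition $y_r\leq t_r$ can be dropped: if it fails, then replacing the triple by $0$ increases $Q$ and does not increase any $a_p$.

c) The maximum $c^*$ exists by homogeneity and compactness. It is non-negative, as we see by taking all $s_{p,m}$ and $y_r$ to be $0$. We have $\Phi_\V(\alpha)\leq c^*\mu\log n$, so $c(\V)\leq c^*$ by a). If $u$ attains $c^*$, then the orders with $\alpha_p=\lceil Na_p(u)\rceil$ and $N\to\infty$ show that $c(\V)\geq c^*$.
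\end{proof}

\section{Comparison with minimal subvarieties}\label{seccomp}

\noindent In this section $\V$ is a variety of A-groups that contains a finite non-abelian group.

\subsection{The criterion}\label{seccrit}
We first describe a point at which $c_{p,q}$ is attained. Suppose $\V$ has finite exponent and $(p,q)$ is an admissible pair of primes. Put $d=d(p,q)$ and $c=c_{p,q}$ and $k=\frac12(1/d-c)$. By \eqref{eqcpq} and $p^d>q$ we have
\begin{equation}\label{eqk}
 k^2\log q=c\log p,\qquad 0<k<1/(2d),\qquad c<dk^2<k.
\end{equation}
Let $u_0\in\PP^1$ have $s_{p,q}=1/d$ and $x_q=y_q=(k,0,\ldots,0)$, and all other coordinates $0$. Then
\[ Q(u_0)-c\,\ell(u_0)=k(1/d-k-c)\log q-c\log p=0. \]

\begin{proof}[Proof of Theorem~\ref{thmC}]
a) We have $c(\V)\geq c_0>0$. By Theorem~\ref{thmB}c), a number $c>0$ satisfies $c(\V)\leq c$ if and only if $Q(u)\leq c\,\ell(u)\max_pa_p(u)$ on $\PP$. This implies \eqref{eqcrit}, and the converse follows by scaling $u$ so that $\max_pa_p(u)=1$.

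b) If the exponent is finite, then (M) is equivalent to $c(\V)\leq c_0$, and a) applies. A variety of infinite exponent contains all abelian groups. It therefore suffices to show that $c(\V)>c_{p,q}$ whenever $\V$ contains $\A_p\A_q\vee\A_{q^2}$, and we may assume that $\V$ equals this join. For small $\varepsilon>0$ modify $u_0$ by setting $x_q=(k,\varepsilon)$ and $z_q=(\varepsilon,0)$. The matrices ${\rm diag}(k,0)$ and ${\rm diag}(0,\varepsilon)$ show that the new point lies in $\PP^1$. At this point, $Q-c\,\ell$ equals $\varepsilon(k-c-\varepsilon)\log q$ for $c=c_{p,q}$, which is positive by \eqref{eqk}.

c) As in the proof of Theorem~\ref{thmB}b), we may take $x_r=y_r$ and $z_r=0$ and drop the conditions $y_r\leq t_r$. Then
\[ Q(u)-c\,\ell(u)=\sum_{(p,m)}d(p,m)s_{p,m}\Big(\frac1{d(p,m)}\sum_{r\mid m}x_r\log r-c\log p\Big)-\sum_{r\in\pi}x_r(x_r+c)\log r. \]
The constraints are $s_{p,m}\geq0$ and $\sum_md(p,m)s_{p,m}\leq1-x_p$. Maximising over the $s_{p,m}$ gives \eqref{eqsf}.
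\end{proof}

To see that \eqref{eqcrit} is a finite condition, choose a point where $Q-c\,\ell$ is maximal on $\PP^1$ and which lies in a face of least possible dimension. It is a critical point of the restriction of $Q-c\,\ell$ to the affine hull of that face. It is the only one, for otherwise the function would be constant on a line through it, and this line would meet a smaller face. So it suffices to solve one linear system for each face and to test those unique solutions that lie in $\PP^1$.

\begin{proof}[Proof of Corollary~\ref{cor}{\rm a)--c)}]
a) We have just seen that $q^2\nmid e$. Suppose $(p,qr)$ is admissible with $d(p,qr)=d$; then $r\neq q$. In $u_0$ move the value $1/d$ from $s_{p,q}$ to $s_{p,qr}$, and set $x_r=y_r=(\varepsilon,0,\ldots,0)$. Then $Q-c\,\ell$ becomes $\varepsilon(2k-\varepsilon)\log r$, which is positive for small $\varepsilon$. This contradicts \eqref{eqcrit}.

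If $(r,q)$ is admissible with $r\neq p$, then add $s_{r,q}=1/d(r,q)$ to $u_0$. Now \eqref{eqcrit} gives $k\log q\leq c\,d(r,q)\log r$, so \eqref{eqk} yields $d(r,q)\log r\geq(\log p)/k>2d\log p$.

b) Let $u\in\PP^1$. If $r$ is not the second entry of an admissible pair, then $t_r=0$, so $y_r=0$ and $x_r=z_r$, and $r$ contributes nothing to $Q(u)$. Every other prime is the second entry of a unique admissible pair, say $(p,q)$. By \eqref{eqcrit} for $\A_p\A_q$, its contribution satisfies
\[ y_q(s_{p,q}-y_q)\log q\leq c_0\big(d(p,q)s_{p,q}\log p+y_q\log q\big). \]
The right-hand sides add up to at most $c_0\,\ell(u)$.

c) If $(p,q)$ is the only admissible pair and $q^2\nmid e$, then, as in b), only $q$ contributes to $Q$, and the two maxima agree. Conversely, suppose they agree for all $\alpha$. Then $c(\V)=c_{p,q}$, so $q^2\nmid e$ by a). Let $(p',m)$ be admissible and let $q'$ be a prime dividing $m$. Put $\alpha_{q'}=1$, let $\alpha_{p'}\to\infty$, and let all other entries be $0$. Then $\Phi_\V(\alpha)$ is unbounded. Since $\Phi_{\A_p\A_q}(\alpha_p,\alpha_q)\leq\alpha_p\min\{\alpha_p,\alpha_q\}\log q$, this forces $p'=p$ and $q'=q$. Hence $m$ is a power of $q$ dividing $e$, so $m=q$.
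\end{proof}

\subsection{Examples}
We write $\lambda=\log3$. The first example proves Corollary~\ref{cor}d).

\begin{example}\label{exr}
Let $\V=\A_r\A_3\A_2$ with $r\geq5$ prime, and put $d=d(r,3)=d(r,6)\in\{1,2\}$. By \eqref{eqcpq}, the number $c_{p,q}$ decreases as $\log p/\log q$ grows and $d(p,q)$ stays fixed. Thus $c_{r,2}<c_{3,2}$. If $d=1$, then $r\geq7$ and $\log r/\log3>\lambda$, so $c_{r,3}<c_{3,2}$. If $d=2$, then $c_{r,3}<1/16$. Hence $c=c_0=c_{3,2}=0.1216816\ldots$

In \eqref{eqsf} it suffices to consider $x_r=0$. With $x=x_3$ and $y=x_2$ the condition reads
\[ \big(\max\{y,(\lambda x+y)/d\}-c\log r\big)^++(1-x)(y-c\lambda)^+\leq\lambda x(x+c)+y(y+c). \]
It holds if and only if it holds for every choice of an alternative in each maximum. If we choose $0$ in the first term, then we get the condition for $\A_3\A_2$, which is true. If we choose $0$ only in the second term, then the left side exceeds the right by at most $\frac14(1-c)^2(\lambda+1)-c\log r=c(\lambda^2+\lambda-\log r)$, which is negative for $r\geq19$. The two remaining choices give
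\begin{align}
 (2-c)y-xy-\lambda x^2-y^2&\leq c\log3r,\label{eqI}\\
 (\lambda x+y)/d+(1-c)y-xy-\lambda x^2-y^2&\leq c\log3r.\label{eqII}
\end{align}
The left side of \eqref{eqI} has maximum $\frac14(2-c)^2$ on $[0,1]^2$. So \eqref{eqI} says $\log3r\geq7.248\ldots$, that is, $r\geq53$. If $d=2$, then the left side of \eqref{eqII} is at most $\frac1{16}\lambda+\frac14(\frac32-c)^2<\frac14(2-c)^2$, and there is no further condition.

If $d=1$, then the left side of \eqref{eqII} is concave, its critical point lies in $[0,1]^2$, and its maximum is
\begin{equation}\label{eqmax}
 \big(\lambda^2+\lambda(1-c)(2-c)\big)/(4\lambda-1).
\end{equation}
So \eqref{eqII} says $\log3r\geq7.8904\ldots$ Since $\log(3\cdot79)=7.8887\ldots$ and $\log(3\cdot97)>8$, this excludes exactly the primes $61,67,73,79$ among those with $r\geq53$ and $r\equiv1\bmod3$.
\end{example}

If $G$ is an A-group, then $(p,m)$ is admissible for $\var(G)$ if and only if $\Fr(p,m)$ is a section of $G$. Indeed, suppose $\Fr(p,m)$ is a quotient of a subgroup $U$ of a finite direct power of $G$. Then $U$ induces $C_m$ on a chief factor of $p$-power order, and hence so does one of its projections into $G$. This factor and a suitable $p'$-element generate a section of $G$ with quotient $\Fr(p,m)$.

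\begin{example}\label{extab}
We derive the last four rows of Table~\ref{tab}; now $c$ is the value that is being tested.

For $\var(C_4\ltimes C_3)$ we have $e=12$. Write $s=s_{3,2}$, so that $t_2=(s,0)$ and $y_2=(k,0)$ for some $k$. The spectra $x_2$ and $z_2$ interlace, so $x_2-z_2=(k-a,a)$ with $0\leq a\leq k$. The entries of $x_2$ then add up to at least $k+a$, with equality for $z_2=(a,0)$. We therefore have to maximise $sk-k^2+ak-a^2-c(k+a+s\lambda)$. This is linear in $s$ and is not positive for $s=0$. For $s=1$ its maximum is $\frac13+c^2-c\log6$. It is attained at $k=\frac23-c$ and $a=\frac13-c$, which is feasible for $0<c<\frac13$.

For $\A_7\A_6$ the maximum in \eqref{eqsf} is attained by $m=6$, and the worst case is $x_2=x_3=\frac12(1-c)$. For $\A_7\A_3\A_2$ we use the alternatives of Example~\ref{exr} with $d=1$. Those that involve a zero term are the conditions for $\A_3\A_2$ and $\A_7\A_6$, and \eqref{eqI} follows from \eqref{eqII}. The largest threshold is obtained by equating \eqref{eqmax} with $c\log21$.

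For $\var({\rm Alt}_5)$ and $c\geq c_{2,3}$, the term of \eqref{eqsf} with $p=2$ is at most $\lambda x_3(x_3+c)$. So we may take $x_3=x_5=0$, and the condition becomes $(x_2-c\lambda)^++(x_2-c\log5)^+\leq x_2(x_2+c)$. The largest threshold arises when both terms are positive and $x_2=1-c/2$.
\end{example}

For $\A_p\A_q$ the bound $f_\V(n)\leq n^{c(\V)\mu+O(1)}$ is known, see \cite{Sur}. For a general variety of finite exponent, our results give $n^{c(\V)\mu+O(\log2\mu)}$. We have not determined whether the logarithm can always be removed from this bound.

\end{document}
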